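# The generic Briançon–Skoda exponent and optimal generic bounds for tight closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the Briançon–Skoda theorem improves for generic elements of an ideal. In dimension $d+1$ and characteristic $p$, the tight closure of $d+2$ generic elements of an arbitrary ideal $\mathfrak a$ contains $\mathfrak a^{d+1-\lfloor d/p\rfloor}$. Even in a power series ring, no number of further generic elements lowers this exponent by more than one, and none lowers it at all if $d\equiv 0,1 \pmod p$. The optimal exponent is therefore $(1-1/p)d+O(1)$. The same holds for the optimal generic degree bound for the tight closure of linear forms in standard-graded rings. The examples come from a $p$-local desuspension argument in homotopy theory.

## Introduction

Let $R$ be a standard-graded algebra of dimension $d+1$ over a field of characteristic $p>0$, and let $I$ be generated by $n$ generic forms of prescribed degrees. Brenner and Fischbacher-Weitz [BF] showed that $R_{m_0+d}\subseteq I^*$, where $m_0$ is the ideal inclusion bound for forms of these degrees in a polynomial ring with $d+1$ variables. The bound does not depend on $R$, and for parameters ($n=d+1$) it is sharp. For $n>d+1$ their work leaves open how much of the summand $d$ is needed.

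The question is most acute for linear forms. There $m_0=1$, and the bound is $d+1$ however large $n$ is. This is just the Briançon–Skoda bound, and it has a meaning for every ideal $\mathfrak a$ in a local ring of dimension $d+1$. Indeed, $d+1$ generic elements generate a reduction $I$ of $\mathfrak a$, so $\mathfrak a^{d+1}\subseteq I^*$, and $\mathfrak a^{d+1}\subseteq I$ if the ring is regular ([BS], [LS], [HH]; see [MMRS] for recent progress on singular rings). The exponent is optimal for high powers of the maximal ideal. What is the best exponent if we use more than $d+1$ generic elements?

We show that the answer depends on the characteristic, and that it hardly depends on the number of additional elements.

**Definition 1.** Let $R$ be a Noetherian ring.

(a) In characteristic $p$, the *tight closure* $I^*$ of an ideal $I$ consists of all $w$ for which some $c$ outside the minimal primes satisfies $cw^q\in I^{[q]}$ for all $q=p^e\gg0$. Here $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$.

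(b) For a finite set $t$ of indeterminates, $R(t)$ is the localization of $R[t]$ at the polynomials whose coefficients generate the unit ideal. A *generic element* of $\mathfrak a=(h_1,\dots,h_r)$ is $\sum_j t_jh_j\in R(t)$. Different generic elements are formed with disjoint sets of indeterminates.

The choice of generators is immaterial, since adding a redundant one amounts to a linear change of the indeterminates.

**Theorem 2.** *Let $d\ge2$ and $n\ge d+2$, and let $I$ denote the ideal generated by $n$ generic elements of an ideal $\mathfrak a$.*

*(a) Let $R$ be a domain of dimension $d+1$ and characteristic $p$ which is module-finite over an $F$-finite regular subring. Then for every ideal $\mathfrak a$,*
$$\mathfrak a^{\,d+1-\lfloor d/p\rfloor}\subseteq I^*.$$
*In any regular local ring of dimension $d+1$ and characteristic $p$, this power lies in $I$.*

*(b) For every field $k$ of characteristic $p$ there is an ideal $\mathfrak a\subseteq k[[x_0,\dots,x_d]]$ with*
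$$\mathfrak a^{\,d-\lceil (d-1)/p\rceil}\not\subseteq I .$$

*(c) For every field $k$ of characteristic zero there is an ideal $\mathfrak a\subseteq k[[x_0,\dots,x_d]]$ with $\mathfrak a^{\,d-1}\not\subseteq I$.*

Part (a) covers affine domains over a perfect field and complete local domains with perfect residue field.

Let $e_p(d,n)$ be the least $m$ such that $\mathfrak a^m\subseteq I$ for all ideals in all regular local rings of dimension $d+1$ and characteristic $p$. For every $n\ge d+2$ the theorem gives
$$d+1-\Big\lceil \frac{d-1}{p}\Big\rceil\ \le\ e_p(d,n)\ \le\ d+1-\Big\lfloor \frac dp\Big\rfloor .$$
The two sides agree if $d\equiv0,1\pmod p$, and so always if $p=2$. In the remaining cases they differ by one, and we do not close this gap in general. Thus a single additional element halves the Briançon–Skoda exponent in characteristic two, whereas in characteristic zero no number of additional elements gains more than one.

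In the setting of [BF] we obtain the following.

**Theorem 3.** *Let $k$ be algebraically closed of characteristic $p$, let $d\ge1$ and $n\ge d+2$.*

*(a) Let $R$ be a standard-graded $k$-algebra of dimension $d+1$, and consider forms $f_1,\dots,f_n$ of degrees $1\le a_1\le\dots\le a_n$. If*
$$pm\ \ge\ (p-1)(a_1+\dots+a_{d+1})+a_{d+2},$$
*then $R_m\subseteq(f_1,\dots,f_n)^*$ holds in the generic point of the parameter space, and on a countable intersection of nonempty open subsets. For $p=2$, $n=d+2$ and constant degree, this bound is optimal.*

*(b) Let $d\ge3$ and $m=d-1-\lceil (d-2)/p\rceil$. There is a standard-graded domain $R$ of dimension $d+1$ such that $R_m\not\subseteq(f_1,\dots,f_n)^*$ for all forms $f_1,\dots,f_n$ of positive degrees.*

For linear forms, (a) replaces the bound $d+1$ by $d+1-\lfloor d/p\rfloor$, and (b) shows that this is within two of the optimum for every $n\ge d+2$.

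The upper bounds combine two known ideas. Hochster, Jeffries, KC and Singh [HJKS, Theorem 3.1] use duality in a complete intersection to prove $f_0(f_1\cdots f_N)^{p-1}\in(f_0^p,\dots,f_N^p)$ in regular rings of dimension $N$. Differentiating $p$-th powers with respect to generic coefficients is the method of Papadakis and Petrotou [PP]. It was developed in [KLS] and [AKOPP] to prove Lefschetz properties of generic Artinian reductions of graded rings. We apply these ideas to arbitrary ideals and carry them over to tight closure. Most of the work lies in the lower bounds, for which we know of no precedent.

The proofs proceed as follows.

1. In a Gorenstein local ring, duality and differentiation give the upper bound, up to a factor which depends only on the ring (Proposition 1.2).
2. Since this factor is independent of $\mathfrak a$, we may apply the result to all Frobenius powers of $\mathfrak a$. This gives tight closure (Theorem 1.3).
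3. For the lower bound we need, for arbitrarily large $r$, polynomials $h_1,\dots,h_r$ in $d+1$ variables which behave like independent variables up to degree $m$.
4. Such polynomials arise from a *weighted embedding* in $\mathbb R^d$ of the $(m-1)$-skeleton of a simplex with $r$ vertices. Here each face is represented by a chain with coefficients in $\mathbb Z_{(p)}$ (Proposition 2.5).
5. Weighted embeddings are obtained by taking preimages under a map from $S^d$ to a suitable cell complex (Theorem 3.3).
6. This complex and this map exist after many suspensions. At the prime $p$ they can be desuspended if $pm\le(p-1)d+1$, because the obstructions of order less than $p$ lie in the wrong eigenspaces of a self-map (Lemmas 3.1 and 3.2).

## 1. Generic bounds for ideal inclusion and tight closure

In this section all rings are Noetherian of characteristic $p$.

**Lemma 1.1.** *Let $f_0,\dots,f_N$ be generic elements of ideals $\mathfrak a_0,\dots,\mathfrak a_N$ of $S$, and put $J=(f_1,\dots,f_N)S(t)$. If $u\in S(t)$ and $uf_0\in J$, then*
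$$u^p\,\mathfrak a_0(\mathfrak a_1\cdots\mathfrak a_N)^{p-1}\subseteq J^{[p]}.$$

*Proof.* Since $J\cdot(f_1\cdots f_N)^{p-1}\subseteq J^{[p]}$, we have $u^pf_0(f_1\cdots f_N)^{p-1}\in J^{[p]}$. Write $f_i=\sum_jt_{ij}h_{ij}$. The derivation $\partial/\partial t_{ij}$ kills $S$ and all $p$-th powers, so it preserves $J^{[p]}$. It sends $f_i$ to $h_{ij}$ and kills the other $f_l$.

Apply one such derivation with $i=0$, and $p-1$ of them for each $i\ge1$. The result is the unit $((p-1)!)^N$ times $u^p$ times a product of one generator of $\mathfrak a_0$ and $p-1$ generators of each other $\mathfrak a_i$. Every such product occurs. ∎

We consider elements $w$ which satisfy
$$w^p\in\mathfrak a_0(\mathfrak a_1\cdots\mathfrak a_{d+1})^{p-1}.\tag{1}$$

**Proposition 1.2.** *Let $(S,\mathfrak n)$ be a Gorenstein local ring of dimension $N\le d+1$. Let $\delta=\phi(1)$ for some $\phi\in\operatorname{Hom}_S(F_*S,S)$, or let $S$ be regular and $\delta=1$. Let $f_i$ be a generic element of $\mathfrak a_i$ for $0\le i\le d+1$. If $w\in S$ satisfies (1), then $\delta w\in(f_0,\dots,f_{d+1})S(t)$.*

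*Proof.* For every ideal $J\subseteq S(t)$ we have
$$z^p\in J^{[p]}\ \Longrightarrow\ \delta z\in J.\tag{2}$$
In the regular case this follows from the flatness of Frobenius. In the other case, extend $\phi$ to $S[t]$ by sending $st^\alpha$ to $\phi(s)t^{\alpha/p}$ if $p$ divides $\alpha$, and to $0$ otherwise. Then localize, and apply $\phi$ to $z^p$.

We may discard the ideals of index greater than $N$ and assume that the others are proper. Suppose first that they are $\mathfrak n$-primary. Then $f_1,\dots,f_N$ is a regular sequence. Indeed, $\mathfrak a_i$ contains a nonzerodivisor modulo $f_1,\dots,f_{i-1}$, so its generic element is a nonzerodivisor by McCoy's theorem.

With $J=(f_1,\dots,f_N)$, the ring $S(t)/J$ is Artinian Gorenstein, and hence
$$J:(J:f_0)=J+(f_0).$$
For $u\in J:f_0$, Lemma 1.1 gives $(uw)^p\in J^{[p]}$, and (2) gives $\delta uw\in J$. Therefore $\delta w\in J+(f_0)$.

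In general, apply this to the ideals $\mathfrak a_i+\mathfrak n^s$, using new indeterminates $t'$ for the generators of $\mathfrak n^s$. Since $S(t)\to S(t,t')$ is faithfully flat, we get $\delta w\in(f_0,\dots,f_N)+\mathfrak n^sS(t)$ for all $s$. Krull's intersection theorem finishes the proof. ∎

**Theorem 1.3.** *Let $R$ be a domain of dimension at most $d+1$ which is module-finite over an $F$-finite regular subring. Let $f_i$ be a generic element of $\mathfrak a_i\subseteq R$ for $0\le i\le d+1$. There is a nonzero $c\in R$ such that every $w\in R$ with (1) satisfies*
$$cw^q\in(f_0^q,\dots,f_{d+1}^q)R(t)\quad\text{for all }q=p^e.$$
*In particular $w\in(f_0,\dots,f_{d+1})^*$.*

*Proof.* Let $A$ be the regular subring. Choose $z_1,\dots,z_s\in R$ which generate the fraction field of $R$ over that of $A$. After multiplying them successively by nonzero elements of $A$, we may assume that the minimal polynomial of $z_i$ over the fraction field of $A[z_1,\dots,z_{i-1}]$ has coefficients in that ring. Then $S=A[z_1,\dots,z_s]$ arises by successively adjoining roots of monic polynomials, so it is Gorenstein.

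Choose $0\ne g\in S$ with $gR\subseteq S$. As $S$ is an $F$-finite domain, there is $\phi\in\operatorname{Hom}_S(F_*S,S)$ with $\delta=\phi(1)\neq0$.

Write $f_i=\sum_jt_{ij}h_{ij}$, fix $q$, and let $\mathfrak b_i\subseteq S$ be generated by the elements $gh_{ij}^q$. Raising (1) to the $q$-th power shows
$$g^{\,2+(p-1)(d+1)}w^{qp}\in\mathfrak b_0(\mathfrak b_1\cdots\mathfrak b_{d+1})^{p-1}.$$
Hence $g^{d+2}w^q\in S$ satisfies (1) for the ideals $\mathfrak b_i$.

The localizations of $S(t)$ at its maximal ideals are the rings $S_{\mathfrak n}(t)$ with $\mathfrak n$ maximal in $S$. By Proposition 1.2, the element $\delta g^{d+2}w^q$ therefore lies in the ideal of $S(t)$ generated by the sums $\sum_jt_{ij}\,gh_{ij}^q$. The substitution $t_{ij}\mapsto t_{ij}^q$ is an endomorphism of $S(t)$ over $S$, and it turns these sums into $gf_i^q$. So $c=\delta g^{d+2}$ works for all $q$. ∎

*Proof of Theorem 2(a).* Take all $\mathfrak a_i=\mathfrak a$. Every $w\in\mathfrak a^m$ satisfies (1) if $pm\ge1+(p-1)(d+1)$, that is, if $m\ge d+1-\lfloor d/p\rfloor$. Apply Theorem 1.3, or Proposition 1.2 in the regular case. ∎

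*Proof of the inclusion in Theorem 3(a).* Tight closure can be tested modulo the minimal primes, so let $R$ be a domain. Take $\mathfrak a_i=R_{\ge a_i}$ for $1\le i\le d+1$ and $\mathfrak a_0=R_{\ge a_{d+2}}$, each generated by its forms of lowest degree. Every $w\in R_m$ satisfies (1).

Let $I\subseteq R[t]$ be generated by the generic forms. By Theorem 1.3, for each $q$ there is a polynomial $G_q\in R[t]$ of unit content with $G_qcw^q\in I^{[q]}$. Give the $t_{ij}$ degree zero. The degree zero component $G_{q,0}\in k[t]$ is nonzero. If $c_0$ is the lowest component of $c$, then $G_{q,0}c_0w^q\in I^{[q]}$, because this ideal is homogeneous.

Let $w$ run through a basis of $R_m$. We obtain the inclusion over $k(t)$, and at all points where none of the countably many polynomials $G_{q,0}$ vanishes. ∎

Optimality for $p=2$ is shown in Example 5.3.

**Remark 1.4.** If $S$ is regular, or Gorenstein and $F$-split, then Proposition 1.2 applies with $\delta=1$. Clearing one denominator shows that $\mathfrak a^{d+1-\lfloor d/p\rfloor}\subseteq(f_0,\dots,f_{d+1})$ holds after specializing the $t_{ij}$ to any elements of $S$ whose residues avoid a certain hypersurface. So for these rings, over an infinite residue field, the statement holds for Zariski-general elements.

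## 2. From weighted embeddings to ideals

Let $\mathcal K(r,m)$ be the set of nonempty subsets of $\{1,\dots,r\}$ with at most $m$ elements. We call $1,\dots,r$ *colors*. For $b\in\sigma$ put $\varepsilon(\sigma,b)=(-1)^{\#\{b'\in\sigma\,:\,b'<b\}}$.

**Definition 2.1.** Let $A\subseteq\mathbb Q$ be a subring. A *weighted embedding* of $\mathcal K(r,m)$ in $\mathbb R^D$ over $A$ consists of a finite geometric simplicial complex $X$ in $\mathbb R^D$ and, for each $\sigma\in\mathcal K(r,m)$, a subcomplex $X_\sigma$ and a chain $\gamma_\sigma\in C_{|\sigma|-1}(X_\sigma;A)$. With $X_\emptyset=\emptyset$, we require:

(a) $X=\bigcup X_\sigma$, $\ X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$, and $\dim X_\sigma\le|\sigma|-1$.

(b) $\partial\gamma_\sigma=\sum_{b\in\sigma}\varepsilon(\sigma,b)\gamma_{\sigma\setminus b}$ for $|\sigma|\ge2$, and the coefficients of each $\gamma_{\{b\}}$ sum to $1$.

Every subdivision of $X$ inherits this structure. The notion is a stricter variant, with other coefficients, of the homological almost-embeddings of [GPPTW].

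**Example 2.2.** Draw the graph of the icosahedron in the plane, and take the six antipodal pairs of vertices as colors. Any two colors are joined by exactly two edges. Giving every vertex and every edge the coefficient $1/2$, we get a weighted embedding of $\mathcal K(6,2)$ in $\mathbb R^2$ over $\mathbb Z[1/2]$.

All stellar subdivisions below are made at faces with at least two vertices. The coloring procedure in the next proof is taken from Izmestiev, Klee and Novik [IKN].

**Lemma 2.3.** *After subdivision, a weighted embedding has the following properties.*

*(a) $X$ is a subcomplex of a complex $\Gamma$ obtained from a $D$-simplex by stellar subdivisions.*

*(b) There is a coloring $\kappa$ of the vertices of $X$ such that adjacent vertices have different colors and the vertices of $X_\sigma$ have colors in $\sigma$.*

*Proof.* Start with a large simplex containing $X$. The simplices of $X$ are defined by finitely many affine equations and inequalities. Treat the affine functions involved one after another, subdividing at its zero every edge on which the function takes both signs. Afterwards each function has constant sign on each open simplex. This gives (a).

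We color the $X_\sigma$ in order of increasing $|\sigma|$. Let $L=\bigcup_{\rho\subsetneq\sigma}X_\rho$, which is already colored, and identify $\sigma$ with $\{0,\dots,|\sigma|-1\}$. We only subdivide $\Gamma$ at faces of $X_\sigma$ outside $L$. By Definition 2.1(a), this does not affect the subcomplexes colored earlier.

First subdivide each edge of $X_\sigma$ which is not in $L$ but has both ends in $L$. Then give the color $0$ to all vertices of $X_\sigma$ outside $L$. Now every monochromatic edge has color $0$.

Call a face $F$ of $X_\sigma$ *dull* if all its colors are smaller than $\dim F$. No face of $L$ is dull. Subdivide a maximal dull face $F$, and give the new vertex $v$ the color $\dim F$. By maximality, every nonempty face $F'$ of the link of $F$ in $X_\sigma$ has a color $\ge\dim F+|F'|$. Hence the color of $v$ differs from those of its neighbors, and no face containing $v$ is dull.

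Thus the number of dull faces drops, and no monochromatic edge is created. The process ends without dull faces, and in particular without edges whose ends both have color $0$. ∎

The next lemma realizes $\Gamma$ inside a Scarf complex in the sense of [BPS].

**Lemma 2.4.** *Let $\Gamma$ be obtained from a $D$-simplex by stellar subdivisions, and let $m\ge1$. One can attach to the vertices $v$ monomials $\mu_v\ne1$ in $x_0,\dots,x_D$ with the following property. If $F$ is a face and $\mu_u$ divides a product of at most $m$ factors $\mu_v$ with $v\in F$, repetitions allowed, then $u\in F$.*

*Proof.* We first find vectors $\nu(v)\in\mathbb R^{D+1}$ such that for every nonempty face $F$ and every vertex $u\notin F$,
$$\nu_i(u)>\max_{v\in F}\nu_i(v)\quad\text{for some } i.\tag{3}$$
For the simplex take the unit vectors. When a face $G$ is subdivided by a new vertex $z$, put
$$\nu_i(z)=\max_{v\in G}\nu_i(v)-\eta,$$
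where $\eta>0$ is smaller than all positive differences of the existing coordinates. We check (3) for a face $F$ of the new complex.

Suppose that $z\notin F$. Only $u=z$ needs attention. There is a vertex in $G\setminus F$, and a coordinate which works for it also works for $z$.

Suppose that $z\in F$. Then $H=(F\setminus z)\cup G$ is an old face. If $u\notin H$, use (3) for $H$. Otherwise $u\in G\setminus F$, and we use (3) for $H\setminus u$. In the resulting coordinate $\nu_i(z)=\nu_i(u)-\eta$, so (3) holds for $F$.

Finally, in each coordinate replace the values which occur by $1,\,m+1,\,(m+1)^2,\dots$ in increasing order. Use the resulting vectors as exponents of the $\mu_v$. ∎

**Proposition 2.5.** *Suppose that $\mathcal K(r,m)$ has a weighted embedding in $\mathbb R^D$ over $A$, and let $k$ be a field which is an $A$-algebra. Put*
$$P=k[x_0,\dots,x_D],\qquad \bar Q=k[y_1,\dots,y_r]/(y_1,\dots,y_r)^{m+1}.$$
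*There are $h_1,\dots,h_r\in(x_0,\dots,x_D)$ and a $k$-linear map $\Phi:P\to\bar Q$, vanishing on all monomials of large degree, such that*
$$\Phi(1)=1,\qquad \Phi(h_bg)=y_b\,\Phi(g)\quad\text{for all } g\in P,\ 1\le b\le r.$$

*Proof.* Take $\Gamma$, $\kappa$ and $\mu_v$ from Lemmas 2.3 and 2.4. Orient each face $F$ of $X$ by increasing colors. Let $\omega(F)$ be its coefficient in $\gamma_{\kappa(F)}$, and put $\omega(\emptyset)=1$.

For a face $G$ of $X$ with $|G|<m$ and a color $b\notin\kappa(G)$, we claim that
$$\sum_{v\,:\ \kappa(v)=b,\ G\cup v\in X}\omega(G\cup v)=\omega(G).\tag{4}$$
For $G=\emptyset$ this is the normalization of $\gamma_{\{b\}}$. Otherwise put $\sigma=\kappa(G)\cup b$. Every simplex occurring in a chain $\gamma_\tau$ has exactly the color set $\tau$. So comparing the coefficients of $G$ in $\partial\gamma_\sigma=\sum_{b'}\varepsilon(\sigma,b')\gamma_{\sigma\setminus b'}$ gives (4).

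Call a monomial *admissible* if it has the form
$$\mu=\prod_{v\in F}\mu_v^{\alpha_v},\qquad F\in X,\quad\alpha_v\ge1,\quad\sum\alpha_v\le m.$$
This includes $\mu=1$. By Lemma 2.4, $F$ is the set of all $u$ with $\mu_u\mid\mu$. It follows that $\mu/\mu_u$ is admissible whenever $\mu_u\mid\mu$, and by induction that the factorization is unique. Define
$$h_b=\sum_{\kappa(v)=b}\mu_v,\qquad \Phi(\mu)=\omega(F)\prod_{v\in F}y_{\kappa(v)}^{\alpha_v},$$
and let $\Phi$ vanish on all other monomials.

We check $\Phi(h_b\mu)=y_b\Phi(\mu)$ for each monomial $\mu$. If $\mu$ is not admissible, or if $\sum\alpha_v=m$, then no $\mu_v\mu$ is admissible and both sides vanish. Otherwise $\mu_v\mu$ is admissible exactly when $F\cup v\in X$. If $b\in\kappa(F)$, the only such $v$ of color $b$ is the one in $F$, and the equality is clear. If $b\notin\kappa(F)$, it is (4). ∎

## 3. Existence of weighted embeddings

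A generic map embeds the $(m-1)$-skeleton of a simplex in $\mathbb R^D$ if $2m\le D+1$. We show that coefficients in $\mathbb Z_{(p)}$ extend this range to $pm\le(p-1)D+1$. The idea that embedding obstructions are torsion, and can be avoided by inverting primes, appears in different forms in the work of Özaydin [Öz] and Avramidi [Av].

We use the Goodwillie tower of the identity functor ([G2], [G3]). For a pointed finite complex $Y$ there is a natural tower
$$Y\to\cdots\to P_jY\to P_{j-1}Y\to\cdots\to P_1Y=\Omega^\infty\Sigma^\infty Y$$
with the following properties.

- If $Y$ is $(c-1)$-connected with $c\ge2$, then $Y\to P_jY$ is $((j+1)(c-1)+1)$-connected.
- The fiber of $P_jY\to P_{j-1}Y$ is naturally $\Omega^\infty\big((C_j\wedge Y^{\wedge j})_{h\Sigma_j}\big)$, for a spectrum $C_j$ with $\Sigma_j$-action which is independent of $Y$.

**Lemma 3.1.** *Let $Y$ be a finite pointed CW complex whose cells, apart from the base point, have dimension at least $c\ge2$. Let $\lambda\in\mathbb Z$ be a primitive root modulo $p$. Suppose that a pointed cellular map $\psi:Y\to Y$ acts on the reduced cellular chains as multiplication by $\lambda$. Let $\beta\in\pi_\ell^s(Y)$ be a stable homotopy class, $\ell\ge2$.*

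*(a) If $\ell\le p(c-1)+1$, there is $\alpha\in\pi_\ell(Y)$ whose stable class is $u\beta$ for an integer $u$ prime to $p$.*

*(b) If $\ell\le p(c-1)$, we can arrange in addition that $\psi_*^q\alpha=\lambda^q\alpha$ for all large powers $q$ of $p$.*

*Proof.* Localize all homotopy groups at $p$. It suffices to treat the localized groups, since we can then multiply by an integer prime to $p$.

On the filtration quotients of $Y^{\wedge j}$, which are wedges of spheres, $\psi$ acts by $\lambda^j$. Hence $\psi_*-\lambda^j$ is nilpotent on $\pi_*(C_j\wedge Y^{\wedge j})$. For $j<p$ the order of $\Sigma_j$ is prime to $p$, so these groups surject onto the homotopy groups of the homotopy orbits. Thus $\psi_*-\lambda^j$ is nilpotent on the homotopy groups of the $j$-th layer of the tower.

The numbers $\lambda,\dots,\lambda^{p-1}$ are distinct modulo $p$. So the long exact sequences of the tower up to $P_{p-1}Y$ split into generalized eigenspaces for these eigenvalues. Only the first layer contributes to the eigenvalue $\lambda$. Therefore the generalized $\lambda$-eigenspace $M\subseteq\pi_\ell(P_{p-1}Y)$ maps isomorphically onto $\pi^s_\ell(Y)$.

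The map $\pi_\ell(Y)\to\pi_\ell(P_{p-1}Y)$ is surjective for $\ell\le p(c-1)+1$, which proves (a).

For $\ell\le p(c-1)$ this map is bijective, and we choose $\alpha\in M$. As $M\otimes\mathbb Q\cong\widetilde H_\ell(Y;\mathbb Q)$, the element $(\psi_*-\lambda)\alpha$ lies in the torsion subgroup of $M$, a finite $p$-group. Choose $s$ with $(\psi_*-\lambda)^sM=0$. Then
$$(\psi_*^q-\lambda^q)\alpha=\sum_{1\le i<s}\binom qi\lambda^{q-i}(\psi_*-\lambda)^i\alpha .$$
For large $q=p^e$ these binomial coefficients are divisible by any given power of $p$, so the sum vanishes. ∎

**Lemma 3.2.** *Let $D\ge2$, $pm\le(p-1)D+1$ and $r\ge2D+2$. There is a CW complex $Z$, consisting of a base point and one cell $z_\rho$ of dimension $D+1-|\rho|$ for each $\rho\in\mathcal K(r,m)$, and a map $g:S^D\to Z$, with the following properties.*

*(a) The cell $z_\rho$ is attached to the subcomplex $Z_{>\rho}$ formed by the base point and the $z_\sigma$ with $\sigma\supsetneq\rho$.*

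*(b) There are cellular $\mathbb Z_{(p)}$-cochains $z^\sigma$, supported on the single cell $z_\sigma$, such that*
$$\partial^*z^\sigma=\sum_{b\in\sigma}\varepsilon(\sigma,b)z^{\sigma\setminus b}\quad(|\sigma|\ge2),\qquad\langle g^*z^{\{b\}},[S^D]\rangle=1 .$$

*(c) $Z$ is a compact semialgebraic set, and $g$ and the characteristic maps are semialgebraic.*

*Proof.* Put $c=D+1-m$. The hypothesis says that $D\le p(c-1)+1$, which forces $c\ge2$.

Let $E$ be the quotient of the simplex on $\{1,\dots,r\}$ by the union of its faces with fewer than $r-m$ vertices. For $|\rho|\le m$, including $\rho=\emptyset$, the face spanned by the complement of $\rho$ is a cell $e_\rho$ of $E$. Define $E_{>\rho}$ as in (a); the cell $e_\rho$ is attached to it. With suitable orientations,
$$\partial e_\rho=\sum_{b\notin\rho}\varepsilon(\rho\cup b,b)\,e_{\rho\cup b}\qquad(|\rho|<m).\tag{5}$$
We have $\dim e_\rho=D+1-|\rho|+j$ with $j=r-2-D\ge D$.

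We construct the cells of $Z$ in order of decreasing $|\rho|$. At the same time we construct a primitive root $\lambda$ and pointed maps
$$\psi:Z\to Z,\qquad\theta:\Sigma^jZ\to E$$
such that:

- $\psi$ maps $z_\rho$ into $Z_{>\rho}\cup z_\rho$, with degree $\lambda$ on $z_\rho$;
- $\theta$ maps $\Sigma^jz_\rho$ into $E_{>\rho}\cup e_\rho$, with degree prime to $p$ on $e_\rho$.

For $|\rho|=m$ we start with a wedge of $c$-spheres, and these maps clearly exist.

Suppose that all cells with $|\sigma|>i$ have been constructed, where $0\le i<m$, and let $|\rho|=i$. Put $Y=Z_{>\rho}$ and $\ell=D-i$. The map $\theta:\Sigma^jY\to E_{>\rho}$ is an isomorphism on cellular $\mathbb Z_{(p)}$-chains. Both spaces are simply connected, so it is an isomorphism on homotopy groups localized at $p$. Hence a prime-to-$p$ multiple of the attaching class of $e_\rho$ is $\theta_*\beta$ for some
$$\beta\in\pi_{\ell+j}(\Sigma^jY)=\pi_\ell^s(Y).$$

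If $i\ge1$, then $\ell\le p(c-1)$. Lemma 3.1(b) gives a class $\alpha_\rho\in\pi_\ell(Y)$, along which we attach $z_\rho$. Replace $\psi$ and $\lambda$ by $\psi^q$ and $\lambda^q$, for one large power $q$ of $p$ which works for all $\rho$ of size $i$. Note that $\lambda^q$ is still a primitive root. Now $\psi_*\alpha_\rho=\lambda\alpha_\rho$, and $\theta_*\Sigma^j\alpha_\rho$ is a prime-to-$p$ multiple of the attaching class of $e_\rho$. These are exactly the conditions for extending $\psi$ and $\theta$ as required.

If $i=0$, then $Y=Z$ and $\ell=D$. Lemma 3.1(a) gives $g:S^D\to Z$ such that $\theta_*\Sigma^jg$ is a prime-to-$p$ multiple of the attaching class of $e_\emptyset$. Pull back by $\theta$ the cochains dual to the $e_\sigma$. By (5) they satisfy (b), after adjusting signs and dividing by a common unit.

For (c), note that every map from a sphere to a compact semialgebraic set is homotopic to a semialgebraic one, by triangulation and simplicial approximation. So we choose semialgebraic representatives at each step. If $\alpha:S^\ell\to Y\subseteq\mathbb R^N$ is semialgebraic, we realize the new cell, using new coordinates, by the characteristic map
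$$x\mapsto\big(|x|\,\alpha(x/|x|),\ (1-|x|)x,\ 1-|x|\big).\qquad∎$$

**Theorem 3.3.** *Let $D\ge2$ and $pm\le(p-1)D+1$. For every $r$ there is a weighted embedding of $\mathcal K(r,m)$ in $\mathbb R^D$ over $\mathbb Z_{(p)}$.*

*Proof.* Since we can forget colors, we may assume $r\ge2D+2$. Take $Z$ and $g$ from Lemma 3.2. Let $Z^i$ be the union of the base point and the cells with $|\rho|\ge i$.

*The subsets.* We define open semialgebraic sets $U_i\subseteq S^D$ and continuous semialgebraic maps $g_i:U_i\to Z^i$, starting with $U_1=S^D$ and $g_1=g$.

For $|\rho|=i$, the open cell $z_\rho$ has dimension $D+1-i$. So it contains a point $o_\rho$ whose fiber $X_\rho^\circ=g_i^{-1}(o_\rho)$ has dimension at most $i-1$. Put
$$U_{i+1}=U_i\setminus\bigcup_{|\rho|=i}X^\circ_\rho .$$
Radial projection from the points $o_\rho$ is a semialgebraic deformation retraction of $Z^i\setminus\{o_\rho:|\rho|=i\}$ onto $Z^{i+1}$. Let $g_{i+1}$ be $g_i$ followed by this retraction.

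The sets $X^\circ_\rho$ are pairwise disjoint. Define
$$X_\sigma=\bigcup_{\rho\subseteq\sigma}X_\rho^\circ,\qquad X^i=S^D\setminus U_{i+1},\qquad X=X^m .$$
The preimage of the open cell $z_\rho$ under $g_{|\rho|}$ is an open neighborhood of $X^\circ_\rho$. By Lemma 3.2(a), the later maps send its remaining points into $Z_{>\rho}$. So this neighborhood meets $X_\tau^\circ$ only if $\tau\supseteq\rho$. It follows that each $X_\sigma$ is closed. The intersection and dimension conditions of Definition 2.1(a) hold by construction.

*The chains.* We use coefficients in $\mathbb Z_{(p)}$. For $|\sigma|=i$, regard $z^\sigma$ as a class in $H^{D+1-i}(Z^i,Z^i\setminus\{o_\rho:|\rho|=i\})$ supported at $o_\sigma$. Pull it back by $g_i$ and apply Alexander–Lefschetz duality,
$$H^{D+1-i}(U_i,U_{i+1})\cong H_{i-1}(X^i,X^{i-1}).$$
We obtain a class $\gamma_\sigma$ supported on $X^\circ_\sigma$.

By the definition of $g_{i+1}$, these pullbacks carry the cellular coboundary to the connecting map of the triple $(U_i,U_{i+1},U_{i+2})$. Duality carries the latter to the boundary map of $(X^{i+1},X^i,X^{i-1})$, up to a sign depending only on $i$. After adjusting signs, Lemma 3.2(b) therefore gives the relations of Definition 2.1(b) for the classes $\gamma_\sigma$.

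*Triangulation.* Since $\dim X<D$, stereographic projection places $X$ in $\mathbb R^D$. A compact semialgebraic subset of $\mathbb R^D$ is semialgebraically homeomorphic to a finite simplicial complex in the same $\mathbb R^D$, compatibly with finitely many given semialgebraic subsets [Co, Theorem 3.12]. So we may assume that $X$ is such a complex and that the $X_\sigma$ are subcomplexes.

Because $\dim X^i\le i-1$ for all $i$, the group $H_{i-1}(X^i,X^{i-1})$ consists of the simplicial $(i-1)$-chains of $X^i$ whose boundary lies in $X^{i-1}$. The boundary map of the triple is the simplicial boundary. Hence the $\gamma_\sigma$ are chains as required. ∎

## 4. Lower bounds for ideal inclusion and tight closure

*Proof of Theorem 2(b) and (c).* For (b), put $D=d$ and $m=d-\lceil(d-1)/p\rceil$, so that $pm\le(p-1)D+1$. For (c), put $D=d$ and $m=d-1$, and choose any prime $p\ge d-1$; the same inequality holds. In both cases $k$ is a $\mathbb Z_{(p)}$-algebra.

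Take $r>n$. Theorem 3.3 and Proposition 2.5 give $h_1,\dots,h_r$ and $\Phi$. Let $\mathfrak a=(h_1,\dots,h_r)$ in $S=k[[x_0,\dots,x_d]]$. Since $\Phi$ kills a power of the maximal ideal, it extends to a map $S(t)\to\bar Q\otimes_kk(t)$ with the same properties.

This map sends $I$ into the ideal generated by the $n$ linear forms $\sum_bt_{ib}y_b$. It sends each product of $m$ of the $h_b$ to the corresponding monomial in the $y_b$. As $n<r$, these linear forms do not generate all monomials of degree $m$. Hence $\mathfrak a^m\not\subseteq I$. ∎

*Proof of Theorem 3(b).* Put $D=d-1$, so that $pm\le(p-1)D+1$, and take $r>nm$. Let $h_b\in k[x_0,\dots,x_{d-1}]$ and $\Phi$ be given by Theorem 3.3 and Proposition 2.5. Choose $e\ge\max_b\deg h_b$ such that $\Phi$ kills all monomials of degree at least $e-1$.

Let $\tilde h_b\in T=k[x_0,\dots,x_{d-1},z]$ be the homogenization of $h_b$ to degree $e$, and put
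$$R=k[\tilde h_1,\dots,\tilde h_r,\ x_0^e,\dots,x_{d-1}^e,\ zx_0^{e-1}]\subseteq T .$$
After dividing degrees by $e$, this is a standard-graded domain. It has dimension $d+1$, because the last $d+1$ generators are algebraically independent.

Let $\Psi:T\to\bar Q$ be the substitution $z=1$ followed by $\Phi$. Then $\Psi(\tilde h_bg)=y_b\Psi(g)$ for all $g\in T$, and $\Psi$ kills all multiples of the other generators of $R$. Hence $\Psi|_R$ is a surjective graded ring homomorphism, and $\Psi$ is $R$-linear.

Suppose that $R_m\subseteq(f_1,\dots,f_n)^*$. Ideals of $T$ are tightly closed, so $R_m\subseteq(f_1,\dots,f_n)T$. Applying $\Psi$, we see that $\bar Q_m$ lies in an ideal generated by $n$ forms of positive degree. This is impossible, since
$$\dim\bar Q_m=\frac{r+m-1}{m}\,\dim\bar Q_{m-1}>n\dim\bar Q_{m-1}.\qquad∎$$

**Remark 4.1.** The argument can be read backwards. By Propositions 2.5 and 1.2, $\mathcal K(D+3,m)$ has no weighted embedding in $\mathbb R^D$ over $\mathbb Z_{(p)}$ if $pm>(p-1)(D+1)$. For $p=2$ and $D=2m-2$ this contains the piecewise linear van Kampen–Flores theorem: the $(m-1)$-skeleton of the $2m$-simplex does not embed in $\mathbb R^{2m-2}$.

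## 5. Examples and asymptotic behavior of the bounds

**Example 5.1.** The table lists the optimal exponent in regular local rings for any fixed number $n\ge d+2$ of generic elements. Where two values are given, Theorem 2 does not decide between them.

| dimension $d+1$ | 3 | 4 | 5 | 6 | 7 | 11 | 16 | 31 |
|---|---|---|---|---|---|---|---|---|
| Briançon–Skoda bound | 3 | 4 | 5 | 6 | 7 | 11 | 16 | 31 |
| $p=2$ | 2 | 3 | 3 | 4 | 4 | 6 | 9 | 16 |
| $p=3$ | 2–3 | 3 | 4 | 4–5 | 5 | 8 | 11 | 21 |
| $p=5$ | 2–3 | 3–4 | 4–5 | 5 | 6 | 9 | 13 | 25 |
| characteristic $0$ | 2–3 | 3–4 | 4–5 | 5–6 | 6–7 | 10–11 | 15–16 | 30–31 |

In particular, $e_p(d,n)/d$ tends to $1-1/p$ as $d\to\infty$, uniformly in $n\ge d+2$.

**Example 5.2** (Dimension three). In a three-dimensional regular local ring of characteristic two, four generic elements of any ideal $\mathfrak a$ generate an ideal containing $\mathfrak a^2$. In every other characteristic, Example 2.2 and Proposition 2.5 give an ideal of $k[[x_0,x_1,x_2]]$ with six generators for which even five generic elements do not suffice. Hence $e_p(2,4)=e_p(2,5)=3$ for odd $p$. We do not know whether a larger fixed number of generic elements always suffices.

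**Example 5.3** (Forms of constant degree in characteristic two). For $p=2$ and $d+2$ forms of degree $a$, Theorem 3(a) gives the bound $\lceil(d+2)a/2\rceil$. For $a=10$ and $d=2,3$ this is $20$ and $25$, where the tables in [BF] have $21$ and $26$.

To see that the bound is optimal, let $0\le m<(d+2)a/2$. Take for $R$ the $e$-th Veronese subring of $P=k[x_0,\dots,x_d]$, with $e$ large. Generic forms of degree $a$ in $R$ are generic forms of degree $ea$ in $P$.

The first $d+1$ of them define a complete intersection $B$. Its Hilbert function is symmetric about $(d+1)(ea-1)/2$ and strictly increasing up to the middle. For large $e$ we have $em-ea/2<(d+1)(ea-1)/2$, and hence $\dim B_{em}>\dim B_{em-ea}$. So the last form does not generate $B_{em}$. Since $I^*\subseteq IP$, we get $R_m\not\subseteq I^*$. This completes the proof of Theorem 3(a).

**Example 5.4** (Linear forms in characteristic two). Here the graded bound $\lceil d/2\rceil+1$ of Theorem 3(a) is optimal for every $n\ge d+2$. Put $s=\lceil d/2\rceil$. Let $R\subseteq k[x_1,y_1,\dots,x_s,y_s]$ be generated by the monomials of degree $a$ in the individual pairs $x_i,y_i$. If $d$ is even, adjoin one more variable, so that $\dim R=d+1$.

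The component of multidegree $(a,\dots,a)$ lies in $R_s$ and has dimension $(a+1)^s$. The multiples of $n$ linear forms of $R$ in the polynomial ring project onto a subspace of it of dimension at most $ns(a+1)^{s-1}$. So $R_s\not\subseteq I^*$ as soon as $a\ge ns$.
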